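\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\zb}{\mathbb{Z}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\susp}{\Sigma}
\newcommand{\kzero}{\operatorname{K}_0}
\newcommand{\kadd}{\operatorname{K}_0^{\mathrm{add}}}
\newcommand{\kred}{\overline{\operatorname{K}}_0}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coind}{\operatorname{coind}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\tr}{\mathrm{t}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Defects of triangles and the mutation rule]
{Defects of triangles, Grothendieck group and generalized mutation rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

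\begin{abstract}
We give a short proof of Palu's generalized mutation rule and of his
presentation of the Grothendieck group of a 2-Calabi--Yau triangulated
category. Both follow from one identity between the defects of two
triangles. The category need not be algebraic, and its cluster--tilting
subcategories may have loops, 2-cycles and infinitely many indecomposables.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{P}, Y.~Palu proved that the skew-symmetric matrices $B$ and $B'$ of
any two cluster--tilting subcategories of an algebraic 2-Calabi--Yau
triangulated category $\cat$ satisfy $B'=TBT^\tr$, where $T$ is a matrix of
indices. He also presented $\kzero(\cat)$ by generators and relations. His
proofs use Verdier quotients, a derived equivalence, a t-structure and the
3-Calabi--Yau property of~\cite{KR}.

Later proofs work with the index directly. F.~Fedele~\cite{F} computed
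$\kzero(\cat)$ without assuming $\cat$ algebraic, starting from the theorem
that the index is additive up to an error term (\cite[Proposition 2.2]{Pcc},
\cite{J}). In~\cite{Pcc}, that theorem is proved by lifting modules to
$\cat$ and forming a nine-diagram and an octahedron. The error term is then
shown to be additive, and is expressed through the antisymmetrized Euler
form. J.~Grabowski and M.~Pressland \cite[Theorem 4.37, Corollary 4.38]{GP}
recovered the mutation rule, and extended it to algebraic extriangulated
categories, from an analysis of the compositions of index and coindex maps.

In this note, these tools are replaced by a dimension count: for any two
triangles, the covariant defect of the first, summed with signs over the
terms of the second, equals the contravariant defect of the second, summed
over the terms of the first (lemma~\ref{lem: rec}). We apply it to the two
triangles formed from the sink map and the source map of an indecomposable.
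This shows at once that the index is well defined and that its error term is
$B$ times a dimension vector. Each of the two theorems then takes a few
lines. The proofs use only long exact sequences, Serre duality and standard
facts on almost split morphisms. None of the results quoted above is used.

The model for this argument is the case of a Hom-finite exact category. There
the identity is obvious, both sides being the alternating sum of the
dimensions of nine spaces of morphisms, and the count is in the spirit of the
Cartan matrix computations of \cite[section 7]{GLS}. The point is that it
survives in a triangulated category. We have not found it stated there. The
closest result we know of is \cite[Theorem G]{FJS}, by which the alternating
sum of the terms of a triangle depends additively on its defect.

Section~\ref{section: background} fixes the notation and constructs the two
triangles. Section~\ref{section: kzero} contains the identity and the
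computation of $\kzero(\cat)$. Section~\ref{section: mutation} contains the
mutation rule, two examples and the applications given in~\cite{P}. The
examples show that two hypotheses which are implicit in
\cite[Theorem 10]{P} are necessary. Theorem~\ref{theo: kzero}~a) is a
version which needs neither.

\tableofcontents

\section{Notation and background}\label{section: background}

Let $k$ be an algebraically closed field and $\cat$ an essentially small,
$k$-linear, Hom-finite, Krull--Schmidt triangulated category with suspension
$\susp$. (The Krull--Schmidt property is used tacitly in~\cite{P}.) We assume
that $\cat$ is 2-Calabi--Yau: there are bifunctorial isomorphisms
$\cat(X,\susp Y)\simeq D\cat(Y,\susp X)$, where $D$ is the $k$-dual.

We write $\rad$ for the radical of $\cat$. In a triangle
$X\xrightarrow{f}Y\xrightarrow{g}Z\to\susp X$, the morphism $f$ is radical if
and only if $g$ is right minimal, and $g$ is radical if and only if $f$ is
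left minimal. One can always make $f$ radical by removing a direct summand
$W\xrightarrow{1}W\to0\to\susp W$ from the triangle.

\subsection{Cluster--tilting subcategories and their matrices}

Let $\tc$ be a cluster--tilting subcategory: every object of $\cat$ has a
right $\tc$-approximation, and $X\in\tc$ if and only if
$\cat(X,\susp\tc)=0$. As observed in~\cite{KR}, every object $X$ lies in
\emph{approximation triangles}
\begin{equation}\label{eq: approx}
T_1\to T_0\to X\to\susp T_1
\quad\text{and}\quad
X\to T^0\to T^1\to\susp X
\end{equation}
with $T_0,T_1,T^0,T^1$ in $\tc$. Indeed, if $T_0\to X$ is a right
approximation, the long exact sequence gives $\cat(\tc,\susp T_1)=0$, so that
$T_1\in\tc$ by duality. The second triangle is a rotation of the first one
for $\susp X$.

Let $(M_j)_{j\in J}$ represent the indecomposables of $\tc$. A \emph{sink
map} of $M_j$ is a right minimal morphism $g:E\to M_j$ in $\tc$ such that
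$\cat(W,g)$ has image $\rad(W,M_j)$ for all $W\in\tc$. \emph{Source maps} are
defined dually. Since $\cat$ has a Serre functor, it has Auslander--Reiten
triangles \cite[Theorem I.2.4]{RV}. Hence sink maps exist: compose a right
almost split morphism $Y\to M_j$ of $\cat$ with a right $\tc$-approximation
of $Y$, and take the right minimal version.

Let $a_{lj}=\dim(\rad_\tc/\rad_\tc^2)(M_l,M_j)$ be the number of arrows from
$l$ to $j$ in the quiver of $\tc$. A sink map is a projective cover of
$\rad(?,M_j)|_\tc$, so its domain is $\bigoplus_lM_l^{a_{lj}}$. Dually, the
codomain of a source map of $M_j$ is $\bigoplus_lM_l^{a_{jl}}$. The matrix
$B$ of $\tc$ has entries
$$b_{lj}=a_{lj}-a_{jl}.$$
It does not change when loops and 2-cycles are deleted, so it is the matrix
$B_{\mathcal M}$ of~\cite{P}.

\subsection{Sink and source triangles}

The following lemma describes the Auslander--Reiten 4-angle of
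\cite[Theorem 3.10]{IY}. We prove it, so as to keep the whole argument in
view.

\begin{lem}\label{lem: ar}
For each $j\in J$, there are an object $N_j$ and triangles
$$
\Delta_j:\ M_j\xrightarrow{f}E_j^+\to N_j\to\susp M_j,
\qquad
\Gamma_j:\ N_j\to E_j^-\xrightarrow{g}M_j\to\susp N_j,
$$
where $f$ is a source map and $g$ is a sink map.
\end{lem}

\begin{proof}
Complete a sink map $g$ to a triangle $\Gamma_j$. Then
$\cat(M_l,\susp N_j)=\coker\cat(M_l,g)$ has dimension $\delta_{lj}$. Choose
an approximation triangle $L\xrightarrow{f}E_j^+\to N_j\to\susp L$ with $f$
radical. The space
$$
\coker\cat(f,M_l)\simeq\cat(N_j,\susp M_l)\simeq D\cat(M_l,\susp N_j)
$$
has dimension $\delta_{lj}$. In particular $L\neq0$. As $f$ is radical, this
dimension is at least the multiplicity of $M_l$ in $L$. Thus $L\simeq M_j$,
and the image of $\cat(f,M_l)$ is all of $\rad(M_j,M_l)$.

Since $\cat(M_j,\susp\tc)=0$, every morphism from $N_j$ to an object of $\tc$
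factors through the radical morphism $N_j\to E_j^-$. So $N_j$ has no non-zero
summand in $\tc$. Hence $E_j^+\to N_j$ is radical and $f$ is left minimal.
\end{proof}

Let $\tc_j$ be the additive closure of the $M_l$, $l\neq j$. The
\emph{exchange triangles} at $j$ are the triangles
$$
M_j^*\to B_{M_j}\to M_j\to\susp M_j^*
\quad\text{and}\quad
M_j\to B_{M_j^*}\to M_j^*\to\susp M_j
$$
built on the minimal right and left $\tc_j$-approximations of $M_j$. The
mutation of $\tc$ at $j$ is the cluster--tilting subcategory generated by
$\tc_j$ and $M_j^*$ \cite[Theorem 5.3]{IY}. If there is no loop at $j$, then
$E_j^\pm\in\tc_j$, so that $g$ and $f$ are these approximations. In this
case, $\Gamma_j$ and $\Delta_j$ are the exchange triangles.

\section{Defects and Grothendieck groups}\label{section: kzero}

We denote by $\kadd$ the split Grothendieck group, and we extend additive
functions on objects linearly to it. For a triangle
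$\Theta:X\to Y\to Z\to\susp X$, put $[\Theta]=[X]-[Y]+[Z]\in\kadd(\cat)$ and
\begin{align*}
d^\Theta(W)&=\dim\coker\big(\cat(W,Y)\to\cat(W,Z)\big),\\
d_\Theta(W)&=\dim\coker\big(\cat(Y,W)\to\cat(X,W)\big).
\end{align*}
These are the dimensions of Auslander's contravariant and covariant defects
(cf.~\cite{ARS}). The long exact sequences show that
\begin{equation}\label{eq: vanish}
d^\Theta|_\tc=0\ \text{ if }X\in\tc,
\qquad
d_\Theta|_\tc=0\ \text{ if }Z\in\tc.
\end{equation}
Since $N_j$ cancels, lemma~\ref{lem: ar} gives
\begin{equation}\label{eq: column}
[\Delta_j]-[\Gamma_j]=[E_j^-]-[E_j^+]=\sum_lb_{lj}[M_l].
\end{equation}
In particular, each row and each column of $B$ has finite support.

\subsection{A reciprocity law for triangles}

\begin{lem}\label{lem: rec}
For any two triangles $\Delta$ and $\Theta$, we have
$d_\Delta([\Theta])=d^\Theta([\Delta])$.
\end{lem}

\noindent\emph{Remark:} This holds in every Hom-finite triangulated category.
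The first two steps of the proof are the usual argument that
$\operatorname{Tor}_0$ and $\operatorname{Tor}_1$ can be computed by
resolving either variable.

\begin{proof}
Write
$$
\Delta:\ X_0\xrightarrow{f}X_1\xrightarrow{g}X_2\xrightarrow{e}\susp X_0,
\qquad
\Theta:\ Y_2\xrightarrow{u}Y_1\xrightarrow{v}Y_0\xrightarrow{w}\susp Y_2,
$$
and let $F=\coker\cat(?,v)$ and $G=\coker\cat(f,?)$. The two numbers are the
Euler characteristics of the complexes
$$
G(Y_2)\to G(Y_1)\to G(Y_0)
\quad\text{and}\quad
F(X_2)\to F(X_1)\to F(X_0).
$$
We show that these complexes have isomorphic homologies.

On the right, both cokernels are
$\cat(X_0,Y_0)/\big(\cat(X_1,Y_0)f+v\,\cat(X_0,Y_1)\big)$.

In the middle, consider the space of pairs $p:X_1\to Y_0$, $q:X_0\to Y_1$
with $pf=vq$. It surjects onto the homology at $F(X_1)$ through $p$, and onto
the homology at $G(Y_1)$ through $q$. For every $r:X_1\to Y_1$, we have
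$$(p-vr)f=v(q-rf).$$
This morphism is zero if and only if $p-vr$ factors through $g$, and also if
and only if $q-rf$ factors through $u$. So its vanishing for some $r$ is
equivalent to $p$ giving a boundary, and also to $q$ giving a boundary. The
two surjections thus have the same kernel.

On the left, the maps $p\mapsto wp$ and $q\mapsto(\susp q)e$ induce natural
isomorphisms
$$
F(W)\simeq\{h:W\to\susp Y_2\mid(\susp u)h=0\},
\qquad
G(W)\simeq\{h:X_2\to\susp W\mid hg=0\}.
$$
Hence both kernels are
$\{h:X_2\to\susp Y_2\mid(\susp u)h=0\text{ and }hg=0\}$.
\end{proof}

\subsection{Index and coindex}

For $j\in J$, define two linear forms on $\kadd(\cat)$ by
$$
\ind_j=d_{\Delta_j}-d_{\Gamma_j}
\quad\text{and}\quad
\coind_j=d^{\Gamma_j}-d^{\Delta_j}.
$$

\begin{prop}\label{prop: ind}
\begin{itemize}
\item[a)] For every triangle $\Theta$, we have
$$
\ind_j[\Theta]=\sum_lb_{lj}\,d^\Theta(M_l)
\quad\text{and}\quad
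\coind_j[\Theta]=-\sum_lb_{lj}\,d_\Theta(M_l).
$$
\item[b)] For any approximation triangles~\eqref{eq: approx}, the integers
$\ind_jX$ and $\coind_jX$ are the coefficients of $[M_j]$ in
$$
\ind X:=[T_0]-[T_1]\quad\text{and}\quad\coind X:=[T^0]-[T^1].
$$
In particular, $\ind$ and $\coind$ are well-defined homomorphisms from
$\kadd(\cat)$ to $\kadd(\tc)$, which are the identity on $\kadd(\tc)$.
\end{itemize}
\end{prop}

For cluster--tilting objects, point a) is a form of the additivity theorem
of~\cite{Pcc}. Related descriptions of the coefficients of the index appear
in \cite[section 2.2]{Pcc} and~\cite{JY}.

\begin{proof}
By lemma~\ref{lem: rec}, we have
$\ind_j[\Theta]=d^\Theta([\Delta_j]-[\Gamma_j])$ and
$\coind_j[\Theta]=d_\Theta([\Gamma_j]-[\Delta_j])$. So a) follows
from~\eqref{eq: column}.

The definition of source and sink maps gives
$d_{\Delta_j}(M_l)=d^{\Gamma_j}(M_l)=\delta_{jl}$, and~\eqref{eq: vanish}
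gives $d_{\Gamma_j}(M_l)=d^{\Delta_j}(M_l)=0$. Thus
$\ind_jM_l=\coind_jM_l=\delta_{jl}$. By a) and~\eqref{eq: vanish}, $\ind_j$
vanishes on the class of the first triangle of~\eqref{eq: approx}, and
$\coind_j$ on that of the second. This proves b).
\end{proof}

\subsection{Grothendieck groups}

For a finitely presented $\tc$-module $F$, put
$$
B\dimv F=\sum_j\Big(\sum_lb_{jl}\dim F(M_l)\Big)[M_j].
$$
The proof below shows that this sum is finite.

\begin{theo}\label{theo: kzero}
\begin{itemize}
\item[a)] The inclusion of $\tc$ induces an isomorphism
$$
\kadd(\tc)\big/\big(B\dimv F\big)_{F\in\operatorname{mod}\tc}
\xrightarrow{\ \sim\ }\kzero(\cat).
$$
\item[b)] If the modules $\cat(?,M_j)|_\tc$ have finite length, for instance
if $J$ is finite, then
$$\kzero(\cat)\simeq\kadd(\tc)\big/\big([E_j^+]-[E_j^-]\big)_j=\coker B.$$
\item[c)] If moreover the quiver of $\tc$ has no loops, then
$$\kzero(\cat)\simeq\kadd(\tc)\big/\big([B_{M_j^*}]-[B_{M_j}]\big)_j.$$
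\end{itemize}
\end{theo}

Point c) is \cite[Theorem 10]{P} and, for locally bounded $\tc$, point b) is
the case $n=2$ of \cite[Corollary B]{F}.

\begin{proof}
The group $\kzero(\cat)$ is the quotient of $\kadd(\cat)$ by the classes
$[\Theta]$. The map $\ind$ is a retraction onto $\kadd(\tc)$, and each
$[X]-\ind X$ is one of these classes. So $\ind$ and the inclusion induce
inverse isomorphisms between $\kzero(\cat)$ and
$\kadd(\tc)/(\ind[\Theta])_\Theta$. For $\Theta:X\to Y\to Z\to\susp X$,
proposition~\ref{prop: ind} gives
$$
\ind[\Theta]=-B\dimv F_\Theta,
\quad\text{where }F_\Theta=\coker\big(\cat(?,Y)\to\cat(?,Z)\big)|_\tc.
$$
By~\eqref{eq: approx}, the modules $\cat(?,Y)|_\tc$ and $\cat(?,Z)|_\tc$ are
finitely presented, hence so is $F_\Theta$. Conversely, every finitely
presented module is an $F_\Theta$ with $Y,Z\in\tc$. This proves a).

In b), all the vectors $\dimv F$ have finite support, and the $j$th basis
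vector occurs as $\dimv F_{\Gamma_j}$. The relations are thus generated by
the columns~\eqref{eq: column} of $B$. In c), the triangles $\Gamma_j$ and
$\Delta_j$ are the exchange triangles.
\end{proof}

\noindent\emph{Remark:} The hypotheses of b) and c) are not displayed in
\cite[Theorem 10]{P}, but the proof given there uses both. It takes the
classes of the simple modules to generate $\kzero(\operatorname{mod}\tc)$,
which forces every $\dimv F$ to have finite support. It also uses
$\dim\cat(M_j,\susp M_j^*)=1$, which says that $B_{M_j}\to M_j$ is a sink
map, so that there is no loop at $j$. Without either hypothesis, the formula
in c) can fail (section~\ref{subsection: examples}).

\section{The generalized mutation rule}\label{section: mutation}

\subsection{The rule}

Let $\tc'$ be any other cluster--tilting subcategory, with indecomposables
$(M'_i)_{i\in I}$, matrix $B'$ and index $\ind'$. For each $j\in J$, choose
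an approximation triangle
$$
\bigoplus_i(M'_i)^{\beta_{ij}}\to\bigoplus_i(M'_i)^{\alpha_{ij}}\to M_j\to
\susp\bigoplus_i(M'_i)^{\beta_{ij}},
$$
and let $T$ be the matrix with entries
$t_{ij}=\alpha_{ij}-\beta_{ij}=\ind'_iM_j$. No assumption is made on loops,
on 2-cycles or on the size of $I$ and $J$.

\begin{theo}\label{theo: gmr}
\begin{itemize}
\item[a)] The matrix $T$ defines an isomorphism $\kadd(\tc)\to\kadd(\tc')$,
and
$$B'=TBT^\tr.$$
With either bracketing, the products involve only finite sums.
\item[b)] The sets $I$ and $J$ have the same cardinality. Thus $\cat$ has a
cluster--tilting object exactly when every cluster--tilting subcategory has
finitely many indecomposables, and then all basic cluster--tilting objects
have the same number of indecomposable summands.
\end{itemize}
\end{theo}

This contains \cite[Theorem 12]{P}. The invertibility of $T$ is also a result
of~\cite{DK}, and the identity $TB=B'U^\tr$ below is a matrix form of the
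relation between indices and exchange matrices in \cite[section 4.3]{GP}.

\begin{proof}
Let $U$ be the matrix with entries $u_{ji}=\coind_jM'_i$. The columns of $T$
and $U$ have finite support. By~\eqref{eq: vanish} and
proposition~\ref{prop: ind}~a), the map $\ind'$ is additive on triangles
whose first term is in $\tc'$, and $\coind$ is additive on triangles whose
third term is in $\tc$. Apply this to the approximation triangles
$$
M'_i\to T^0\to T^1\to\susp M'_i
\quad\text{and}\quad
T'_1\to T'_0\to M_j\to\susp T'_1.
$$
We get $\ind'(\coind M'_i)=[M'_i]$ and $\coind(\ind'M_j)=[M_j]$, that is,
$TU=1$ and $UT=1$. Point b) follows by comparing ranks.

Now apply $\ind'_i$ to~\eqref{eq: column}, and use
proposition~\ref{prop: ind}~a) for $\tc'$:
\begin{align*}
(TB)_{ij}&=\ind'_i\big([\Delta_j]-[\Gamma_j]\big)
=\sum_hb'_{hi}\,\big(d^{\Delta_j}-d^{\Gamma_j}\big)(M'_h)\\
&=\sum_hb'_{ih}\coind_jM'_h=(B'U^\tr)_{ij}.
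\end{align*}
The matrices $B'$, $U^\tr$ and $T^\tr$ have rows of finite support, so they
multiply associatively, and
$$(TB)T^\tr=B'U^\tr T^\tr=B'(TU)^\tr=B'.$$
Transposing gives $T(BT^\tr)=B'$, since $B$ and $B'$ are skew-symmetric.
\end{proof}

\noindent\emph{Remark:} In~\cite{P}, the category $\cat$ is the stable
category of a Frobenius category $\mathcal E$, and $\mathcal M'$ is the
preimage of $\tc'$. The $j$th column of $T$ is introduced there as the class
of the module $\mathcal E(?,M_j)|_{\mathcal M'}$, modulo the classes of the
projective-injectives. This is the same matrix: since $\mathcal M'$ is rigid,
a conflation lifting the approximation triangle of $M_j$ yields a projective
resolution of that module.

\subsection{Examples}\label{subsection: examples}

Both categories below are algebraic.

\subsubsection{A loop}
Let $k$ have characteristic zero. Take the quiver with one arrow joining $1$
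and $2$ and a loop $\varepsilon$ at $2$, with potential $\varepsilon^3$. Its
Jacobian algebra is the path algebra modulo $\varepsilon^2$, which is
finite-dimensional. By \cite[section 3]{A}, it is the endomorphism algebra of
a cluster--tilting object $M_1\oplus M_2$ in a Hom-finite 2-Calabi--Yau
category $\cat$. Orient the arrow so that $\cat(M_2,M_1)=0$. Then
$\cat(M_1,M_1)=k$, and $\cat(M_1,M_2)$ is free of rank one over
$\cat(M_2,M_2)=k[\varepsilon]/(\varepsilon^2)$. We have
$B=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so
$\kzero(\cat)=0$ by theorem~\ref{theo: kzero}~b). However,
$$
B_{M_1}=0,\qquad B_{M_1^*}=M_2,\qquad B_{M_2}=M_1^2,\qquad B_{M_2^*}=0,
$$
so the exchange relations define $\zb/2\zb$. The mutation rule still applies:
mutation at $2$ gives
$T=\left(\begin{smallmatrix}1&2\\0&-1\end{smallmatrix}\right)$ and $B'=-B$.

\subsubsection{A fountain}
Let $\cat$ be the category of~\cite{HJ}, the derived category of dg modules
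with finite-dimensional homology over $k[t]$, where $t$ has homological
degree one. Its indecomposables are the shifts of the $k[t]/(t^{r+1})$. They
are iterated extensions of shifts of $k$, so $\kzero(\cat)$ is cyclic. They
are also indexed by the arcs $(m,n)$ with $m\leq n-2$. The arcs $x_n=(0,n)$
and $y_n=(-n,0)$, $n\geq2$, form a fountain, and so generate a
cluster--tilting subcategory \cite[Theorems A and B]{HJ}. By the description
of morphisms in \cite[section 2]{HJ}, its quiver is
$$x_2\to x_3\to x_4\to\cdots\qquad\cdots\to y_4\to y_3\to y_2.$$
There are no loops. The exchange relations are $[x_3]=0$ and
$[x_{n+1}]=[x_{n-1}]$ for $n\geq3$, and likewise for the $y_n$. They define
$\zb^2$, which is not cyclic. Here $\cat(x_n,y_2)\neq0$ for all $n$, so the
hypothesis of theorem~\ref{theo: kzero}~b) fails.

\subsection{The Fomin--Zelevinsky rule}

As in~\cite{P}, theorem~\ref{theo: gmr} specializes to the matrix mutation
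of~\cite{FZ}. This case goes back to~\cite{BIRS} and~\cite{GLS}.

\begin{cor}
Assume that the quiver of $\tc$ has no loop and no 2-cycle at the vertex $r$,
and let $\tc'$ be the mutation of $\tc$ at $r$. Then $b'_{ij}=-b_{ij}$ if
$r\in\{i,j\}$, and otherwise
$$b'_{ij}=b_{ij}+\tfrac12\big(|b_{ir}|b_{rj}+b_{ir}|b_{rj}|\big).$$
\end{cor}

\begin{proof}
We have $t_{ij}=\delta_{ij}$ for $j\neq r$. The triangle $\Gamma_r$ gives
$t_{ir}=a_{ir}-\delta_{ir}$, and $a_{ir}=\frac12(|b_{ir}|+b_{ir})$. For
$i,j\neq r$, theorem~\ref{theo: gmr} thus yields $b'_{ir}=-b_{ir}$ and
$b'_{ij}=b_{ij}+a_{ir}b_{rj}+b_{ir}a_{jr}$, which is the stated formula.
\end{proof}

\subsection{Cluster categories}

Let $A$ be a finite-dimensional hereditary algebra, and $\cat_A$ its cluster
category with the triangulated structure of~\cite{K}. The object $A$ is
cluster--tilting, with endomorphism algebra $A$ \cite{BMRRT}. The group
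$\kred(\cat_A)$ of~\cite{BKL} is defined by using only the triangles which
come from the derived category. We recover \cite[Theorem 16]{P}:

\begin{cor}
The canonical surjection $\kred(\cat_A)\to\kzero(\cat_A)$ is bijective.
\end{cor}

\begin{proof}
The indecomposable projectives $P_l$ generate $\kred(\cat_A)$. The
corresponding injectives satisfy $I_l\simeq\susp^2P_l$ in $\cat_A$, so that
$[I_l]=[P_l]$. The projective and injective resolutions of the $j$th simple
module then give
$$[P_j]-\sum_la_{lj}[P_l]=[P_j]-\sum_la_{jl}[P_l].$$
Hence the columns of $B$ vanish in $\kred(\cat_A)$, and there are surjections
$\coker B\to\kred(\cat_A)\to\kzero(\cat_A)$. Their composition is bijective
by theorem~\ref{theo: kzero}~b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} C.~Amiot, \emph{Cluster categories for algebras of global
dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).

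\bibitem{ARS} M.~Auslander, I.~Reiten and S.~Smal\o, \emph{Representation
theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{BKL} M.~Barot, D.~Kussin and H.~Lenzing, \emph{The Grothendieck
group of a cluster category}, J. Pure Appl. Algebra 212 (2008).

\bibitem{BIRS} A.~Buan, O.~Iyama, I.~Reiten and J.~Scott, \emph{Cluster
structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math.
145 (2009).

\bibitem{BMRRT} A.~Buan, R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov,
\emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).

\bibitem{DK} R.~Dehy and B.~Keller, \emph{On the combinatorics of rigid
objects in 2-Calabi--Yau categories}, Int. Math. Res. Not. (2008),
arXiv:0709.0882.

\bibitem{F} F.~Fedele, \emph{Grothendieck groups of triangulated categories
via cluster tilting subcategories}, arXiv:1812.08493.

\bibitem{FJS} F.~Fedele, P.~J\o rgensen and A.~Shah, \emph{The index with
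respect to a contravariantly finite subcategory}, arXiv:2401.09291.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I:
Foundations}, J. Amer. Math. Soc. 15 (2002).

\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Rigid modules over
preprojective algebras}, Invent. Math. 165 (2006).

\bibitem{GP} J.~Grabowski and M.~Pressland, \emph{Cluster structures via
representation theory: cluster ensembles, tropical duality, cluster
characters and quantisation}, arXiv:2411.11633.

\bibitem{HJ} T.~Holm and P.~J\o rgensen, \emph{On a cluster category of
infinite Dynkin type, and the relation to triangulations of the
infinity-gon}, Math. Z. 270 (2012), arXiv:0902.4125.

\bibitem{IY} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated
categories and rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008).

\bibitem{J} P.~J\o rgensen, \emph{Tropical friezes and the index in higher
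homological algebra}, arXiv:1806.02108.

\bibitem{JY} P.~J\o rgensen and M.~Yakimov, \emph{$c$-vectors of
2-Calabi--Yau categories and Borel subalgebras of $\mathfrak{sl}_\infty$},
arXiv:1710.06492.

\bibitem{K} B.~Keller, \emph{On triangulated orbit categories}, Doc. Math. 10
(2005).

\bibitem{KR} B.~Keller and I.~Reiten, \emph{Cluster-tilted algebras are
Gorenstein and stably Calabi--Yau}, Adv. Math. 211 (2007).

\bibitem{Pcc} Y.~Palu, \emph{Cluster characters for 2-Calabi--Yau
triangulated categories}, Ann. Inst. Fourier 58 (2008), arXiv:math/0703540.

\bibitem{P} Y.~Palu, \emph{Grothendieck group and generalized mutation rule
for 2-Calabi--Yau triangulated categories}, J. Pure Appl. Algebra 213 (2009),
arXiv:0803.3907.

\bibitem{RV} I.~Reiten and M.~Van den Bergh, \emph{Noetherian hereditary
abelian categories satisfying Serre duality}, J. Amer. Math. Soc. 15 (2002).

\end{thebibliography}

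\end{document}
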